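\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Spectral gap for full type $\mathrm{III}$ factors]{An elementary proof of the spectral gap theorem for full type $\mathrm{III}$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marrakchi proved a spectral gap theorem for full type $\mathrm{III}$ factors and later found a shorter proof of it. We simplify this second proof. What remains is one application of Zorn's lemma and one computation on a finite weighted graph. Beyond the existence of the standard form, we use no modular theory, and we quote no commutator inequality. As an application, we extend the theorem to factors of type $\mathrm{I}_\infty$ and $\mathrm{II}_\infty$.
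\end{abstract}

\maketitle

\section{Introduction}

A factor $M$ is \emph{full} \cite{Co74} if, for every bounded net $(x_i)_i$ in $M$ such that $\|x_i\omega-\omega x_i\|\to 0$ for all $\omega\in M_*$, there are scalars $\lambda_i$ such that $x_i-\lambda_i\to 0$ strongly. This definition only concerns nets which are bounded in operator norm. Connes discovered that for $\mathrm{II}_1$ factors it implies a \emph{spectral gap} inequality in which the operator norm plays no role \cite[Theorem 2.1]{Co76}: there are $a_1,\dots,a_n\in M$ such that
\[ \|x-\tau(x)\|_2^2\leq \sum_k\|xa_k-a_kx\|_2^2 \quad \text{for all } x\in M. \]
The subject of this note is the type $\mathrm{III}$ version of this result, due to Marrakchi.

\begin{letterthm}[{\cite[Theorem A]{Ma16}}]\label{main}
Every full $\sigma$-finite factor $M$ of type $\mathrm{III}$ admits a faithful normal state $\varphi$ and vectors $\xi_1,\dots,\xi_n\in L^2(M)^+$ such that $\xi_k^2\leq\varphi$ for every $k$ and
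\[ \|x-\varphi(x)\|_\varphi^2\leq\sum_k\|x\xi_k-\xi_kx\|^2 \quad \text{for all } x\in M. \]
\end{letterthm}

The original proof goes through Groh--Raynaud ultraproducts and the modular theory of ultrapowers. The simplest proof that we know of is a later one, also by Marrakchi \cite[Theorem 3.2]{Ma18}. It has two steps: a maximality argument produces a corner of $M$ in which the inequality holds for projections, and an integration over level sets extends it to all elements of the corner. These steps rely on four auxiliary facts:
\begin{enumerate}
\item[(a)] for a given faithful normal state $\psi$, the positive $\psi$-bounded vectors are total in $L^2(M)$, which comes from the density of the analytic elements for the modular flow;
\item[(b)] an integral inequality of Connes and St{\o}rmer \cite{CS78} for the spectral projections of a positive operator;
\item[(c)] a second integral inequality, for the variance of a positive operator, which is proved in $M\mathbin{\overline{\otimes}}M$;
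\item[(d)] the inequality $\|x_\pm\xi-\xi x_\pm\|\leq\|x\xi-\xi x\|$, which serves to reduce to positive operators.
\end{enumerate}

We keep the two steps and dispense with these four facts, by making two changes. First, we choose the state \emph{after} the vectors, so that it dominates them by construction. The maximality argument still works if one state controls the size of the projections and another one pays for their commutators. This removes (a). Secondly, we take the level sets of $x|x|$, where $x$ is self-adjoint with finite spectrum. A single estimate on finite sums then replaces (b), (c) and (d).

We stress that this simplifies the proof of \cite{Ma18} and is not a new strategy. Lemma \ref{corner} is a variant of the maximality argument of \cite[Theorem 2.1]{Ma18}, whose ancestor is in \cite{Co76}. Lemma \ref{cheeger} takes the place of \cite[Proposition 2.2 and Lemma 2.3]{Ma18}. It is a form of Cheeger's inequality for weighted graphs (see \cite{LS88}), and the use of level sets in its proof is also the idea behind (b). The signed square is the Mazur map, which Matou\v{s}ek \cite{Mat97} used to change the exponent in Poincar\'e inequalities on graphs.

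Neither lemma assumes that $M$ is of type $\mathrm{III}$. This allows us to treat the factors of type $\mathrm{I}_\infty$ and $\mathrm{II}_\infty$, for which \cite[Section 4]{Ma16} only obtains a non-faithful state. We have not seen the following statement elsewhere.

\begin{letterthm}\label{infinite}
The conclusion of Theorem \ref{main} holds for every infinite $\sigma$-finite full factor.
\end{letterthm}

Section 2 fixes the notation and restates fullness in terms of projections. Section 3 proves Theorem \ref{main}. Section 4 proves Theorem \ref{infinite} and is not needed for Theorem \ref{main}.

\tableofcontents

\section{Preliminaries}

We write $\|x\|_\omega=\omega(x^*x)^{1/2}$ for $x\in M$ and $\omega\in M_*^+$, and $p^\perp=1-p$ for a projection $p$. Recall that in a $\sigma$-finite factor, every infinite projection is equivalent to $1$ \cite[Proposition V.1.39]{Ta79}.

\subsection{The standard form}
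The Hilbert space $L^2(M)$ carries commuting normal left and right actions of $M$, an antiunitary involution $J$ and a cone $L^2(M)^+$. We only need the following properties \cite{Ha75}:
\begin{itemize}
\item $J(x\xi y)=y^*(J\xi)x^*$ for all $x,y\in M$ and $\xi\in L^2(M)$.
\item If $\xi\in L^2(M)^+$, then $J\xi=\xi$ and $a\xi a^*\in L^2(M)^+$ for all $a\in M$.
\item The map $\xi\mapsto\xi^2:=\langle\,\cdot\,\xi,\xi\rangle$ is a bijection from $L^2(M)^+$ onto $M_*^+$. Its inverse is written $\omega\mapsto\omega^{1/2}$.
\end{itemize}

By a \emph{tuple} we mean a finite family $\xi=(\xi_1,\dots,\xi_n)$ in $L^2(M)^+$, regarded as one vector of $L^2(M)^{\oplus n}$. We put $\xi^2=\sum_k\xi_k^2$ and $[x,\xi]=x\xi-\xi x$. Then
\[ \|x\xi\|^2=\xi^2(x^*x) \quad\text{and}\quad \|x\xi y\|=\|y^*\xi x^*\|. \]
If the projections $e_i$ are pairwise orthogonal, then so are the vectors $e_i\xi e_j$. In particular $\|[p,\xi]\|^2=2\|p\xi p^\perp\|^2$ for every projection $p$.

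\subsection{Full factors}
Fullness will only be used through the next lemma.

\begin{lem}\label{full}
Let $\omega$ be a normal state on a full factor $M$. There is a tuple $\xi$ such that $\|p\xi p^\perp\|>1$ for every projection $p$ with $\frac13\leq\omega(p)\leq\frac23$.
\end{lem}
\begin{proof}
If not, then for each finite set $F\subset L^2(M)^+$ there is a projection $p_F$ such that $\frac13\leq\omega(p_F)\leq\frac23$ and $\|p_F\xi p_F^\perp\|\leq 1$ for all $\xi\in F$. The sets $F$ are directed by inclusion and eventually contain any given positive multiple of $\xi$. Hence $[p_F,\xi]\to0$ for every $\xi\in L^2(M)^+$. The identity
\[ \xi^2(p_Fy-yp_F)=\langle y\xi,[p_F,\xi]\rangle-\langle y[p_F,\xi],\xi\rangle \qquad (y\in M) \]
shows that $\|p_F\xi^2-\xi^2p_F\|\to0$, and the functionals $\xi^2$ span $M_*$. But $\|p_F-\lambda\|_\omega^2\geq\omega(p_F)\omega(p_F^\perp)\geq\frac29$ for all $\lambda\in\C$, which contradicts fullness.
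\end{proof}

\section{Spectral gap for full type $\mathrm{III}$ factors}

We first find a corner which cannot be split into two almost commuting pieces.

\begin{lem}\label{corner}
Let $M$ be a full $\sigma$-finite factor. There exist a faithful normal state $\psi$, a tuple $\xi$, a constant $C\geq1$ with $\xi^2\leq C\psi$, and a non-zero projection $q$ such that
\begin{equation}\label{iso}
\min(\psi(e),\psi(f))\leq\|e\xi f\|^2 \quad\text{for all projections $e,f$ with $e+f=q$.}
\end{equation}
\end{lem}
\begin{proof}
Fix a faithful normal state $\omega$ and take $\xi$ as in Lemma \ref{full}. Put $C=1+\|\xi\|^2$ and $\psi=C^{-1}(\omega+\xi^2)$. The set of projections $p$ such that
\[ \omega(p)\leq\tfrac23 \quad\text{and}\quad \|p\xi p^\perp\|^2\leq\psi(p) \]
contains $0$ and is closed under increasing limits. By Zorn's lemma it has a maximal element $p$. Since $\|p\xi p^\perp\|\leq1$, the choice of $\xi$ forces $\omega(p)<\frac13$. Let $q=p^\perp$.

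Suppose that $e+f=q$. Since \eqref{iso} is symmetric in $e$ and $f$, and trivial if one of them is zero, we may assume that $0<\omega(e)\leq\omega(f)$. Then $\omega(p+e)\leq\frac12(1+\omega(p))\leq\frac23$. By maximality, $p+e$ violates the second condition. As $(p+e)^\perp=f\leq p^\perp$, this gives
\[ \psi(p)+\psi(e)<\|(p+e)\xi f\|^2=\|p\xi f\|^2+\|e\xi f\|^2\leq\psi(p)+\|e\xi f\|^2. \qedhere \]
\end{proof}

Next, we pass from projections to arbitrary elements of the corner.

\begin{lem}\label{cheeger}
Let $\psi$, $\xi$, $C$ and $q$ be as in Lemma \ref{corner}. For every $x\in qMq$ with $\psi(x)=0$, we have
\[ \|x\|_\psi\leq4\sqrt C\,\|q[x,\xi]q\|. \]
\end{lem}
\begin{proof}
The seminorm $D(x)=\|q[x,\xi]q\|$ satisfies $D(x^*)=D(x)$. By taking real and imaginary parts, it suffices to prove that $\|x\|_\psi\leq2\sqrt C\,D(x)$ when $x$ is self-adjoint. By norm approximation, we may also assume that $x$ is a finite sum $\sum_ix_ie_i$, where $x_i\in\R$ and the $e_i$ are projections with sum $q$. Put
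\[ m=\psi(q),\qquad \mu_i=\psi(e_i),\qquad w_{ij}=w_{ji}=\|e_i\xi e_j\|^2,\qquad y_i=x_i|x_i|. \]
Then $D(x)^2=\sum_{i,j}w_{ij}(x_i-x_j)^2$ and $\sum_jw_{ij}\leq\xi^2(e_i)\leq C\mu_i$. Distinguishing whether or not $x_i$ and $x_j$ have the same sign, we see that
\[ \tfrac12(x_i-x_j)^2\leq|y_i-y_j|\leq|x_i-x_j|\,(|x_i|+|x_j|). \]

For $t\in\R$, apply \eqref{iso} to $e=\sum_{y_i>t}e_i$ and $f=q-e$. We get
\[ \frac1m\sum_{y_i>t\geq y_j}\mu_i\mu_j=\frac{\psi(e)\psi(f)}{m}\leq\|e\xi f\|^2=\sum_{y_i>t\geq y_j}w_{ij}. \]
A pair $(i,j)$ occurs in these sums for a set of $t$ of length $\max(y_i-y_j,0)$. Integrating over $t$ and using the symmetry in $i$ and $j$ gives the middle inequality in the following chain:
\begin{align*}
\|x\|_\psi^2=\frac1{2m}\sum_{i,j}\mu_i\mu_j(x_i-x_j)^2
&\leq\frac1m\sum_{i,j}\mu_i\mu_j|y_i-y_j|\\
&\leq\sum_{i,j}w_{ij}|y_i-y_j|
\leq2\sum_{i,j}w_{ij}|x_i-x_j|\,|x_i|.
\end{align*}
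The equality on the left holds because $\psi(x)=0$. By the Cauchy--Schwarz inequality, the last term is at most $2D(x)\sqrt C\,\|x\|_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\psi$, $\xi$, $C$ and $q$ from Lemma \ref{corner}. As $M$ is of type $\mathrm{III}$, there is an isometry $v\in M$ with $vv^*=q$. Define a faithful normal state and a tuple by
\[ \varphi=\psi(q)^{-1}\psi(v\,\cdot\,v^*) \quad\text{and}\quad \eta=(C\psi(q))^{-1/2}\,v^*\xi v. \]
For $y\in M$ we have $\|yv^*\xi v\|^2\leq\|yv^*\xi\|^2\leq C\psi(vy^*yv^*)$. Hence $\eta_k^2\leq\eta^2\leq\varphi$ for every $k$.

Let $x\in M$ and $z=v(x-\varphi(x))v^*\in qMq$. Then
\[ \psi(z)=0,\qquad \|z\|_\psi^2=\psi(q)\|x-\varphi(x)\|_\varphi^2,\qquad q[z,\xi]q=v[x,v^*\xi v]v^*. \]
Lemma \ref{cheeger} applied to $z$ therefore reads
\[ \|x-\varphi(x)\|_\varphi^2\leq16C^2\sum_k\|x\eta_k-\eta_kx\|^2. \]
The family obtained by repeating each $\eta_k$ at least $16C^2$ times has the required properties.
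\end{proof}

\section{Application to semifinite factors}

When $q$ is not equivalent to $1$, we spread the inequality from $qMq$ to $M$ along a shift with geometric weights.

\begin{proof}[Proof of Theorem \ref{infinite}]
Take $\psi$, $\xi$, $C$ and $q$ from Lemma \ref{corner}. If $q$ is infinite, then it is equivalent to $1$ and the proof of Theorem \ref{main} applies. Otherwise, $1$ is the sum of an infinite sequence of orthogonal projections $q_0=q,q_1,\dots$, all equivalent to $q$, and there is an isometry $s\in M$ with $sq_js^*=q_{j+1}$ for all $j$. Put
\[ \psi_0=\psi(q\,\cdot\,q) \quad\text{and}\quad \rho=\sum_{j\geq0}4^{-j}\psi_0(s^{*j}\,\cdot\,s^j). \]
The positive normal functional $\rho$ is faithful, and $\rho(s^*\,\cdot\,s)=4(\rho-\psi_0)$.

Let $x\in M$ be self-adjoint with $\psi_0(x)=0$. We have $q[qxq,\xi]q=q[x,q\xi q]q$ and $q^\perp\psi_0^{1/2}=0$. Hence Lemma \ref{cheeger}, applied to $qxq$, gives
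\begin{equation}\label{base}
\psi_0(x^2)=\|qxq\|_\psi^2+\|q^\perp x\psi_0^{1/2}\|^2\leq16C\|[x,q\xi q]\|^2+\|[x,\psi_0^{1/2}]\|^2.
\end{equation}
The vector $\zeta=s\rho^{1/2}$ satisfies $\|x\zeta\|^2=4(\rho-\psi_0)(x^2)$ and $\|\zeta x\|^2=\rho(x^2)$. The inequality $\|x\zeta\|^2\leq2\|\zeta x\|^2+2\|[x,\zeta]\|^2$ thus becomes
\begin{equation}\label{shift}
\rho(x^2)\leq2\psi_0(x^2)+\|[x,\zeta]\|^2.
\end{equation}
By polarization, $\zeta=\frac14\sum_{l=0}^3\mathrm{i}^l\zeta_l$, where $\zeta_l=(s+\mathrm{i}^l)\rho^{1/2}(s+\mathrm{i}^l)^*\in L^2(M)^+$. Since $\|ys\|_\rho\leq2\|y\|_\rho$ for all $y\in M$, we have $\zeta_l^2\leq36\rho$.

Let $\varphi=\rho/\rho(1)$ and let $\eta$ be the tuple $(q\xi q,\psi_0^{1/2},\zeta_0,\dots,\zeta_3)$. By \eqref{base} and \eqref{shift}, there is a constant $K$, independent of $x$, such that $\eta^2\leq K\varphi$ and
\[ \|x-\varphi(x)\|_\varphi^2\leq\varphi(x^2)\leq K\|[x,\eta]\|^2. \]
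The two outer terms do not change when a scalar is added to $x$, so the inequality between them holds for every self-adjoint $x$. Taking real and imaginary parts, it holds for every $x\in M$ with $4K$ in place of $K$. We conclude by repeating each vector $K^{-1/2}\eta_k$ at least $4K^2$ times.
\end{proof}

\end{document}
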